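# Associative Computing Beyond the Locking Range with Bias-Swept, Electrically Coupled Spin-Torque Oscillators

Claude

*Autonomous unpublished manuscript*

Arrays of spin-torque oscillators (STOs) driven by a common RF signal can measure the degree of match between two patterns. Existing modules report a match through a sustained lock, so the locking range limits the parameter variation they tolerate. In this work that limit is removed, without trimming any device, by sweeping one common bias and integrating the summed output. For the noisy phase model of injection locking, we prove that an STO swept through resonance delivers an output area independent of its frequency offset, its phase noise and the sweep rate. This gives a matching circuit with explicit error bounds for any number of STOs and any ratio of offset to locking range. With 256 STOs and offsets of ten locking half-ranges, the probability of preferring a template that is wrong in half of its elements is below $10^{-10}$. Three sweeps give the squared Euclidean distance between analog vectors. A variant applies to the full stochastic macrospin equation of an axially symmetric STO, for all deviations of damping and saturation magnetization below 100%. The results are analytical, and the added tolerance costs matching time.

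## I. Introduction

In an STO, a spin-polarized current offsets the damping of a free magnetic layer and keeps it in precession. The frequency is tuned by the current, and the motion is sensed through magnetoresistance. An injected RF signal captures the phase if the current lies in an interval called the locking range [1]. The position of this interval depends on the Gilbert damping $\alpha$ and the saturation magnetization $M_s$, and so differs from device to device.

Locking can be used for pattern matching by detuning each oscillator in proportion to one element of the difference between two vectors [2], [3]. Sharad, Fan, Yogendra and Roy [2] did this with global RF injection, and with a dual-pillar STO that separates the bias and read paths. Their room-temperature simulations, with up to 32 coupled STOs, tolerated about 20% (3σ) variation in $\alpha$ and $M_s$. Later studies treated spin-Hall devices [4] and compared four locking mechanisms under variation [5]. Distance computation was demonstrated with four injection-locked STOs [6]. A simulated STO Hopfield network required its devices to be tuned individually to a frequency spread below $10^{-3}$ [7]. All these schemes need the device offsets to lie within the locking range, either as fabricated or after trimming. To our knowledge, none has a proven error probability.

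In this work we show that the STOs need never be locked at the same time, or at all. It is enough that a common ramp carries each of them through its resonance. We derive an exact area law for this passage (Theorem 1) and use it to bound the matching error under variation and thermal noise (Theorem 2). We then treat analog patterns (Theorem 3) and the full magnetization dynamics (Theorem 4).

Several ingredients are borrowed. Ramped STOs have been used for microwave detection and spectrum analysis [8]. Ramp averaging, sign chopping and rotation of mismatched elements are established circuit techniques [9]–[11]. The moment equations below are standard [12]. Continuation to complex frequency follows Ott and Antonsen [13], and the independence of noise resembles a property of Landau–Zener transitions to a decaying level [14]. The removal of spin torque by a rotating frame is also known [15].

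## II. Associative Computing With Swept STOs

We describe the phase $\phi_j$ of the $j$-th of $N$ STOs, relative to the RF signal, by the noisy Adler equation [1], [16]:

$$d\phi_j=(v_j-K_j\sin\phi_j)\,dt+\sqrt{2D_j}\,dB_j,\qquad v_j=g_j\,(I_j-I_j^0). \tag{1}$$

Here $I_j$ is the drive current, $I_j^0$ is the center of the locking range, and the $B_j$ are independent Brownian motions. The tuning slope $g_j$, the injection strength $K_j$ and the phase diffusion constant $D_j$ are positive and may differ between devices. In units of current, the locking half-range is $\ell_j=K_j/g_j$ and the thermal width is $\theta_j=D_j/g_j$.

The read signals are summed as in [2], and the sum is mixed with the RF reference. The $j$-th STO then contributes $a_j\cos\phi_j$, with $a_j>0$. A dual-pillar device suits this readout because it keeps the injected signal out of the read path.

Let $x_j$ be a current proportional to the difference between the $j$-th elements of the input and the template. We add a common ramp $u$ of slope $\rho$:

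$$I_j=I_b+\mathrm{sat}(u+x_j). \tag{2}$$

The function sat clips its argument to $[-V,V]$, the operating range around the bias $I_b$. The only condition on the offsets is that every locking range lies inside this range, with a margin $M\ge\max_j\ell_j$:

$$|I_j^0-I_b|+\ell_j+M\le V. \tag{3}$$

We assume that each sweep starts from an independent sample of the steady state at its initial current, and that the readout adds no noise.

For patterns with discrete levels, the inputs are scaled so that $x_j=0$ for a matching element and $|x_j|\ge2V$ otherwise. The ramp runs from $-V$ to $V$ in a time $T=2V/\rho$. The degree of match is the integrator output

$$C=\int_{-V}^{V}\sum_j a_j\cos\phi_j\,du. \tag{4}$$

We say that a random variable $Y$ has *noise level* $\sigma$ if $\mathbb E\,e^{\lambda(Y-\mathbb EY)}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. A deviation of at least $t$ in a given direction then has probability at most $e^{-t^2/2\sigma^2}$. Squared noise levels add for independent variables.

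Next we analyze a single STO, first at fixed bias and then under the ramp. The index $j$ is dropped where possible.

## III. Fixed-Bias Coupling

By Itô's formula, the moments $z_n=\mathbb E\,e^{in\phi}$ obey

$$\dot z_n=(inv-n^2D)z_n+\tfrac{nK}{2}(z_{n-1}-z_{n+1}),\qquad z_0=1. \tag{5}$$

We write this as $\dot z=A(v)z+\frac K2\mathbf e$, where $z=(z_1,z_2,\dots)$ and $\mathbf e=(1,0,\dots)$ accounts for $z_0$. The system is parabolic, since $-n^2D$ dominates the other coefficients. The solutions used below therefore decay rapidly in $n$, and they depend analytically on a constant added to $v$.

Define

$$\langle y,z\rangle=\sum_{n\ge1}\frac{\bar y_nz_n}{n},\qquad \|z\|^2=\langle z,z\rangle,\qquad \{y,z\}=\sum_{n\ge1}\frac{(-1)^{n-1}y_nz_n}{n}.$$

Shifting the index in the terms that contain $K$ gives two identities, valid also for complex $v$:

$$\mathrm{Re}\langle z,Az\rangle=-\sum_n(nD+\mathrm{Im}\,v)|z_n|^2,\qquad \{Ay,z\}=\{y,Az\}. \tag{6}$$

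Let $v(t)$ be any waveform with constant $\mathrm{Im}\,v\ge0$. By the first identity, the difference of two solutions decays in norm at a rate of at least $D+\mathrm{Im}\,v$. Hence exactly one solution is bounded for all time, and it satisfies

$$\|z\|\le\frac{K}{2(D+\mathrm{Im}\,v)}. \tag{7}$$

Let $z^*(v)$ be the stationary solution at constant real $v$, and let $R(v)=\mathrm{Re}\,z_1^*$ be its mean output.

**Lemma 1.** Let $|v|=K+\mu$ with $\mu>0$, and let $q\in(0,1)$ solve $q+1/q=2|v|/K$. Then

$$|z_n^*|\le q^n,\qquad |\partial_vz_n^*|\le|\partial_vq^n|,\qquad \sum_{n\ge1} q^n\le\frac K{2\mu},$$

$$0\le R(v)\le\frac{KD}{2(v^2-K^2)}\le\frac{KD}{2\mu^2}.$$

*Proof.* Suppose a bounded real sequence has $s_0=0$ and $|v|s_n\le\frac K2(s_{n-1}+s_{n+1})$. Its supremum is nonnegative and at most $K/|v|$ times itself, so all $s_n\le0$.

The stationary equations are $(nD-iv)z_n^*=\frac K2(z^*_{n-1}-z^*_{n+1})$, while $|v|q^n=\frac K2(q^{n-1}+q^{n+1})$. The observation therefore applies to $s_n=|z_n^*|-q^n$. After differentiating both relations in $v$, it also applies to $s_n=|\partial_vz_n^*|-|\partial_vq^n|$.

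The third bound follows from $q/(1-q)\le q/(1-q)^2=K/2\mu$. Finally, (6) gives $KR=2D\sum n|z_n^*|^2$, and $\sum nq^{2n}=K^2/[4(v^2-K^2)]$. ∎

The lemma shows how a fixed bias fails. Take $K=10D$. A centered STO has phase density proportional to $e^{10\cos\phi}$, which gives $R\approx0.95$. An STO offset by $3\ell$ has $R<0.007$ and a total coherent amplitude below 0.18. Its element hardly counts, even when it matches.

A better detector does not remove the problem. Consider two modules with inputs $0$ and $x$, identical except for independent Gaussian offsets of standard deviation $\sigma_0$. At fixed bias, their outputs depend only on the differences $x_j-I_j^0$. Deciding which module holds the match is at best a test between two Gaussian laws whose means are $\sqrt2\,|x|$ apart, where $|x|$ is the Euclidean norm. Its error probability is at least $\frac12\mathrm{erfc}(|x|/2\sigma_0)$, however long the outputs are observed. The swept module, discussed next, has no such floor.

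## IV. Swept-Bias Coupling

We first show that, away from resonance, the integrated output stays close to its stationary value from any initial state.

**Lemma 2.** Suppose that $v(t)$ is continuous and monotone on an interval $J$, with $|v|\ge K+\mu$ there. Then

$$\Big|\int_J\big(z_1-z_1^*(v)\big)\,dt\Big|\le\frac2\mu .$$

*Proof.* By (6) and $Az^*=-\frac K2\mathbf e$,

$$\frac d{dt}\{z^*,z\}=\dot v\,\{\partial_vz^*,z\}-\frac K2(z_1-z_1^*).$$

Put $L(v)=\sum q^n$. Since $|z_n|\le1$, Lemma 1 gives $|\{z^*,z\}|\le L$ and $|\{\partial_vz^*,z\}|\le|\partial_vL|$. Now integrate over $J$. As $L$ is monotone there, its two end values and its total variation add up to $2\max L\le K/\mu$. ∎

Consider now an unlimited ramp $v=rt$, and let $Z(v)$ be the bounded solution of (5) at detuning $v$. For $r=0$ we set $Z=z^*$.

**Theorem 1 (area law).** For every $D>0$ and every $r\ge0$,

$$\int_{-\infty}^{\infty}\mathrm{Re}\,Z_1(v)\,dv=\frac{\pi K}{2}. \tag{8}$$

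*Proof.* By Lemmas 1 and 2, the improper integral converges at both ends.

For $\mathrm{Im}\,\zeta\ge0$, let $Z(\zeta)$ be the value at $t=0$ of the bounded solution for $v=\zeta+rt$. It is the uniform limit of solutions started from $z=0$ at earlier and earlier times. It is therefore bounded, analytic in the upper half-plane and continuous up to the real axis. Poisson's formula gives, for $\lambda>0$,

$$\int_{-\infty}^{\infty}\frac{\lambda^2}{\lambda^2+v^2}\,\mathrm{Re}\,Z_1(v)\,dv=\pi\lambda\,\mathrm{Re}\,Z_1(i\lambda). \tag{9}$$

Solving the $n=1$ equation in (5) gives

$$Z_1(i\lambda)=\frac K2\int_0^\infty e^{-(\lambda+D)t-irt^2/2}\,\big[1-Z_2(i\lambda-rt)\big]\,dt .$$

By (7), $|Z_2|\le K/\lambda$ in this integral. Hence $\lambda Z_1(i\lambda)\to K/2$ as $\lambda\to\infty$. The weight on the left of (9) is monotone in $|v|$ and increases to 1, so by Abel's test the left side tends to the integral in (8). ∎

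The law holds even when $r\gg K^2$ or $D\gg K$, where no lock is established. In units of current, each passing STO contributes the area

$$b_j=\tfrac\pi2\,a_j\ell_j,$$

whatever its offset. The next lemma bounds the effect of a finite sweep.

**Lemma 3.** Let $v$ be swept at rate $r$, in either direction, between $v_-\le-(K+\mu)$ and $v_+\ge K+\mu$. Let the initial phase be stationary or uniform. Then

$$\Big|\,r\!\int\mathrm{Re}\,z_1\,dt-\frac{\pi K}2\Big|\le\frac{KD+4r+rK/D}{\mu}.$$

*Proof.* By the symmetry $(\phi,v)\to(-\phi,-v)$, we may take an upward sweep. By Lemmas 1 and 2, each omitted tail of (8) has magnitude at most $KD/2\mu+2r/\mu$.

It remains to compare $z$ with $Z$. The difference $Z-z^*$ is bounded and evolves under $A$ with the source $-r\,\partial_vz^*$. Contraction and Lemma 1 give

$$\|Z(v_-)-z^*(v_-)\|\le\int_{-\infty}^{v_-}\|\partial_vz^*\|\,dv\le\frac K{2\mu}.$$

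Also $\|z^*(v_-)\|\le K/2\mu$, and a uniform phase has $z=0$. Either initial state is thus within $K/\mu$ of $Z(v_-)$. The distance decays at least as $e^{-Dt}$, so it contributes at most $rK/(D\mu)$. ∎

We turn to thermal fluctuations. Let the waveform $v(t)$ be constant in the distant past, and let $w(t)$ be a bounded real weight that vanishes outside a finite interval. Solve backward in time

$$-\dot y=A(v(t))\,y+w(t)\,\mathbf e, \tag{10}$$

with $y=0$ after that interval, and put

$$Q(w)=D\int_{-\infty}^\infty\sum_n n|y_n|^2\,dt .$$

Since $y$ is linear in $w$, $\sqrt Q$ obeys the triangle inequality. We also define

$$\Lambda=\sum_{1\le n<n_0}\frac1n+\frac9{4n_0},\qquad n_0=\lceil2K/D\rceil,$$

which grows only logarithmically with $K/D$.

**Lemma 4.** The integral $\int w\cos\phi\,dt$ has squared noise level $2\Lambda Q(w)$. For the indicator of an interval $J$,

$$Q(1_J)=\frac2K\int_J\mathrm{Re}\,\tilde z_1\,dt. \tag{11}$$

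Here $\tilde z$ belongs to an STO that starts with uniform phase and is driven by the waveform on $J$ in reverse order.

*Proof.* Let $\Phi=(e^{in\phi})_{n\ge1}$. Itô's formula, (6) and (10) give

$$d\{y,\Phi\}=\Big(\frac K2y_1-we^{i\phi}\Big)dt+i\sqrt{2D}\sum_n(-1)^{n-1}y_ne^{in\phi}\,dB .$$

Integrate over all time and take real parts. The boundary terms vanish because $y$ does. So $\int w\cos\phi\,dt$ is a constant plus a martingale whose quadratic variation is at most $2D\int(\sum|y_n|)^2dt$. This bound is deterministic, and the exponential supermartingale shows that it is a squared noise level. By Minkowski's inequality it is at most $2D(\sum\nu_n)^2$, where $\nu_n^2=\int|y_n|^2dt$.

For $n\ge2$, solve the $n$-th equation of (10) for $y_n$ and apply Young's convolution inequality. This gives

$$nD\nu_n\le\tfrac K2(\nu_{n-1}+\nu_{n+1}).$$

Summing over $n>n_0$ and using $n_0D\ge2K$, we get $\sum_{n>n_0}\nu_n\le\nu_{n_0}/2$. The Cauchy–Schwarz inequality then gives $(\sum\nu_n)^2\le\Lambda\sum n\nu_n^2$, which proves the first claim.

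Integrating the derivative of $\|y\|^2$ and using (6) gives $Q(w)=\int w\,\mathrm{Re}\,y_1\,dt$. For $w=1_J$, the sequence $\frac K2y$ solves (5) on $J$ in reversed time, starting from zero. This proves (11). ∎

We can now state the guarantee for the module. Define

$$\eta_j=\frac{2}{\pi M}\left[\theta_j\Big(1+\frac VM\Big)+\rho\Big(\frac6{K_j}+\frac1{D_j}\Big)\right]. \tag{12}$$

**Theorem 2 (degree of match).** Assume (1)–(3). The mean contribution of the $j$-th STO to $C$ is within $\eta_jb_j$ of $b_j$ if its element matches, and within $\eta_jb_j$ of zero otherwise. For every template, $C$ has squared noise level

$$\sigma^2=\frac8\pi\sum_j\Lambda_j(1+\eta_j)\,b_j^2\,\frac{\rho}{K_j\ell_j}. \tag{13}$$

Suppose that all $\eta_j<\frac12$ and that the templates are presented in turn to the same array. A template that differs from the input on a set $H$ scores at least as high as the exact match with probability at most

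$$\exp\Big[-\frac1{4\sigma^2}\Big(\sum_{j\in H}b_j(1-2\eta_j)\Big)^2\Big]. \tag{14}$$

*Proof.* Put $r=g\rho$ and $\mu=gM$, and consider the quantity $\frac{2r}{\pi K}\int\mathrm{Re}\,z_1\,dt$. For a matching element, it is within $\eta$ of 1 by Lemma 3. For any other element, $|v|\ge K+\mu$ throughout the sweep. Lemmas 1 and 2 then bound its magnitude by

$$\frac{2r}{\pi K}\Big(\frac{KDT}{2\mu^2}+\frac2\mu\Big)\le\eta .$$

Multiplying by $b$ gives the means.

Both estimates also hold for the reversed sweep from a uniform phase. By (11), $Q\le\pi(1+\eta)/r$ for the indicator of the whole sweep. Applying Lemma 4 to $\rho a\int\cos\phi\,dt$ and summing over the STOs gives (13).

The elements outside $H$ have equal means under the two templates. The mean score difference is therefore at least $\sum_Hb_j(1-2\eta_j)$, and its squared noise level is $2\sigma^2$. This gives (14). ∎

The offsets enter these bounds only through the sweep range. Given any bound $W$ on $|I_j^0-I_b|$, one can make every $\eta_j$ small by choosing $M$ large and then $\rho$ small. The bound (14) tends to zero with $\rho$, even if $H$ is a single element. The proof does not need the limiter, so in this mode the STO can be the only nonlinear element of each channel.

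Table I evaluates (12) and (13) for $N=256$, with common $a$, $\ell$ and $\theta$, and with $V=W+\ell+M$. The offsets are arbitrary within $\pm W$. The slopes $g_j$ may differ, in which case $K$ denotes the smallest $K_j$. In every row, (14) is below $10^{-10}$ for a template that differs in half of the elements.

Table I: Guaranteed accuracy of a 256-STO module (bounds rounded upward)

| $W/\ell$ | $K/D$ | $M/\ell$ | $KT$ | Error of the mean, $\eta$ | Noise, $\sigma/(Nb)$ |
|---|---|---|---|---|---|
| 3 | 10 | 4 | 500 | 13% | 3.7% |
| 10 | 10 | 9 | 1000 | 6.9% | 4.0% |
| 10 | 1 | 29 | 1000 | 6.5% | 4.3% |

For scale, take the 50 µA bias of [2] and set $\ell=5$ µA, the smallest DC locking range listed there. Suppose that $I^0\propto\alpha M_s$, as for the device in Section V. Worst-case deviations of ±50% in both parameters place $I^0$ between 12.5 and 112.5 µA. This is $W=10\ell$, which Table I covers provided that (1) holds over the sweep.

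The ramp lowers the time-averaged signal of a matching STO to about $\pi\ell/4V$ of its amplitude. A loss inversely proportional to the spread is inherent in any drive that ignores the individual offsets. For Lorentzian frequency offsets of half-width $\Gamma$, Poisson's formula and (7) bound the ensemble-mean signal by $K/[2(D+\Gamma)]$ for every common bias waveform.

Next we extend the method to analog patterns and to dynamics beyond the phase model.

## V. Swept STOs for Robust Euclidean Distance

Let the inputs now be arbitrary currents with $|x_j|\le X$. The ramp runs from $-U$ to $U$, where $U=V+X+\rho\tau$ and $\tau$ is a settling time. We make three sweeps, with inputs $sx_j$ for $s=0,+1,-1$. With $\xi_j$ the demodulated output of the $j$-th STO and $w$ a common window, we form

$$Y_s=\int_{-U}^{U}w(u)\sum_j\xi_j\,du,\qquad S=Y_0-\tfrac12(Y_{+1}+Y_{-1}). \tag{15}$$

The mean of $S$ can be found without assuming (1). We need only a bounded output, a device whose properties do not drift, and a ramp that starts at a uniformly random phase of the RF signal.

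Let $\bar\xi_j(u)$ be the mean output at zero input, with the ramp continued indefinitely. Let $\xi_j^\pm$ be its steady values at the two current limits. The settling residue is

$$\kappa_j=\sup_{u\ge U-X}|\bar\xi_j(u)-\xi_j^+| .$$

**Theorem 3 (distance).**

(a) For either window $w=U^2-u^2$ or $w=2u$, there are constants $\beta_j$, independent of the data, such that

$$\Big|\mathbb ES-\sum_j\beta_jx_j^2\Big|\le2X\max|w|\sum_j\kappa_j. \tag{16}$$

For $w=2u$, they are $\beta_j=\xi_j^+-\xi_j^-$.

(b) Assume (1)–(3), and take $w=U^2-u^2$ and $\xi_j=a_j\cos\phi_j$. Then

$$|\beta_j-b_j|\le\eta_jb_j,\qquad \kappa_j\le a_j\frac{K_j}{D_j}e^{-D_j\tau},$$

and $S$ has squared noise level

$$\frac{96\,U^4}{\pi^2}\sum_j\Lambda_jG_j\,b_j^2\,\frac{\rho}{K_j\ell_j},\qquad G_j=1+\frac{\theta_jU}{4M^2}+\frac{5\rho}{K_j\ell_j}. \tag{17}$$

*Proof.* (a) Every STO starts at the lower current limit. By (2), an input $x$ only shifts its current waveform in time, so its mean output is $\bar\xi(u+x)$.

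Replace $\bar\xi(u)$ by $\xi^+$ for $u\ge U-X$. This changes the contribution of the STO to $\mathbb ES$ by at most $2X\kappa\max|w|$. The modified response is a step from $\xi^-$ to $\xi^+$ at $u=0$, plus a function $f$ supported in $[-V,U-X]$. That support stays inside the window under every shift $|x|\le X$. Up to a constant, the windowed integral is therefore

$$F(x)=\int w(u-x)f(u)\,du+(\xi^+-\xi^-)\int_{-x}^{0}w(u)\,du .$$

This is a polynomial in $x$ of degree at most three. Hence $F(0)-\frac12[F(x)+F(-x)]=\beta x^2$ exactly. The coefficient is $\beta=\int f\,du$ for the parabolic window and $\beta=\xi^+-\xi^-$ for the linear one.

(b) Let $v_\pm$ be the detunings at the current limits. Then

$$\frac\beta a=\int_{-V}^{V}\mathrm{Re}\,z_1\,du-V\big[R(v_+)+R(v_-)\big]+\int_V^{U-X}\big[\mathrm{Re}\,z_1-R(v_+)\big]du .$$

Apply Lemmas 3, 1 and 2 to the three terms, in that order, with $\mu=gM$ and $r=g\rho$. The errors add up to $\eta\,\pi\ell/2$. When the current reaches its upper limit, $\|z-z^*\|\le K/D$ by (7). Contraction during the time $\tau$ then bounds $\kappa$.

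For the noise, let $J$ be any interval within a sweep. We bound the integral in (11) as follows.

- The part of $J$ with $|v|\le1.2K$ contributes at most its duration, which is at most $2.4K/r$.
- At most two parts remain. On them, Lemma 2 allows $\mathrm{Re}\,\tilde z_1$ to be replaced by $R(v)$ at a total cost of $20/K$.
- While the current changes, $\int R\,dt\le\pi K/2r$, by $R\ge0$ and the stationary case of Theorem 1. At the current limits, $\int R\,dt\le K\theta U/(rM^2)$ by Lemma 1.

The sum is at most $4KG/r$, so $Q(1_J)\le8G/r$. Now $w=\int_0^{U^2}1_{\{w>\lambda\}}\,d\lambda$, and each set $\{w>\lambda\}$ is an interval. The triangle inequality gives $Q(w)\le8GU^4/r$. Lemma 4, with the factor $1+\frac14+\frac14$ for the three independent sweeps, yields (17). ∎

The offsets have cancelled, and the output is quadratic over the whole input range. An exact match has $\mathbb ES=0$ on every array, so separate modules can be compared directly.

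The remaining spread of the weights can also be removed. Averaging $S$ over the $N$ cyclic assignments of elements to STOs replaces $\sum\beta_jx_j^2$ by $\bar\beta\,|x|^2$, where $\bar\beta$ is the mean weight. Device variation then affects only a scale factor and the settling residue.

As an example, keep the devices, $W$ and $M$ of the first row of Table I. Take $X=31\ell$, $U=40\ell$ and sweeps of duration $10^5/K$. Without rotation, each weight is within 5% of $b$, and the noise level is below 1.9% of the full scale $NbX^2$. The settling residue is negligible, since $D\tau\ge125$.

Part (a) also applies to the stochastic Landau–Lifshitz–Gilbert–Slonczewski equation. What remains to be shown there is that the weights are positive. Consider a macrospin $\mathbf m$ of moment $\mu_s=M_s\times\text{volume}$, whose polarizer, static field and anisotropy axis lie along $\hat z$. Let the spin-torque efficiency $P$ be constant, and let the RF signal be a rotating field of amplitude $B_{\rm rf}>0$:

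$$\dot{\mathbf m}=\frac{\gamma}{\mu_s}\mathbf m\times\nabla E-\gamma\,\mathbf m\times\mathbf B_{\rm th}+\alpha\,\mathbf m\times(\dot{\mathbf m}-\omega_I\,\hat z\times\mathbf m), \tag{18}$$

$$E=E_0(m_z)-\mu_sB_{\rm rf}(m_x\cos\omega t+m_y\sin\omega t),\qquad \omega_I=\frac{\gamma\hbar PI}{2e\,\alpha\mu_s}.$$

The term in $\omega_I$ is the Slonczewski torque. The field $\mathbf B_{\rm th}$ is Brown's thermal field [17] at a temperature $T_0>0$, and $E_0$ is any smooth function. Let $I^0$ be the current at which $\omega_I=\omega$, so that $I^0\propto\alpha M_s$. As the output we take the quadrature signal, which is $\xi=a\,m_y$ in the frame rotating with the RF field.

**Theorem 4 (full macrospin dynamics).** Let the STOs obey (18), and let $w=2u$. If $I_j^0$ lies between the two current limits, then $\beta_j>0$, and $\kappa_j$ decays exponentially with $\tau$. This holds for every temperature, anisotropy, RF amplitude and sweep rate.

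*Proof.* Fix the current. In a frame rotating at $\omega_I$, the spin torque disappears from (18) and the energy gains the term $\mu_s\omega_Im_z/\gamma$. The law of the isotropic thermal field is unchanged. Passing on to the frame of the RF field, the probability density $p$ on the sphere obeys

$$\partial_tp=\mathcal Lp-(\omega_I-\omega)\,\partial_\varphi p .$$

Here $\varphi$ is the azimuth, and $\mathcal L$ is Brown's Fokker–Planck operator for the static energy

$$\tilde E=E_0+\mu_s\omega_Im_z/\gamma-\mu_sB_{\rm rf}m_x .$$

This is a nondegenerate diffusion on a compact surface. It converges exponentially, uniformly in the initial state, to a unique smooth positive density. That proves the claim about $\kappa_j$.

Put $\psi=\ln p+\tilde E/k_BT_0$. Then $\mathcal Lp$ is the sum of a diffusive term $D_0\nabla\cdot(p\nabla\psi)$, with $D_0>0$, and a precession term. The precession preserves area and $\tilde E$, so its integral against $\psi$ vanishes. Multiply the stationary equation by $\psi$, integrate by parts, and use $\partial_\varphi\tilde E=\mu_sB_{\rm rf}m_y$:

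$$(\omega_I-\omega)\,\mu_sB_{\rm rf}\,\mathbb E\,m_y=k_BT_0D_0\int p\,|\nabla\psi|^2 .$$

The right side vanishes only if $p\propto e^{-\tilde E/k_BT_0}$. That density depends on $\varphi$, so it is stationary only when $\omega_I=\omega$. For $I\ne I^0$, the mean of $m_y$ therefore has the sign of $I-I^0$. Hence $\xi^+>0>\xi^-$, and $\beta>0$ by Theorem 3(a). ∎

Set the current limits at zero and at four times the nominal $I^0$. Theorem 4 then covers every device whose $\alpha$ and $M_s$ each deviate by less than 100%. With cyclic assignment and a long enough settling time, the mean of $S$ orders any finite set of templates by Euclidean distance. Since $S$ is bounded, Hoeffding's inequality makes the probability of misordering two unequal distances exponentially small in the number of repetitions.

This variant has two qualifications. With the linear window, the limiter takes part in the squaring. Also, Theorem 4 gives no lower bound on $\beta_j$, and hence no explicit matching time.

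## VI. CONCLUSION

We showed that the locking range need not limit the variation tolerance of electrically coupled STOs. A common bias ramp makes each STO contribute an area that does not depend on its offset or its phase noise. This gives pattern matching and Euclidean distance with proven error bounds, for arrays of any size and without individual trimming. The tolerance is set by the tuning range of the devices instead.

The gain costs time: several hundred to a thousand locking times $1/K$ in Table I, and considerably more for analog distances. We therefore claim no energy saving over [2]. The explicit bounds rest on the phase model, which assumes linear tuning, fast amplitude relaxation and a common locking phase. Theorems 3(a) and 4 do not need these assumptions. No simulations or measurements are reported here.
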